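\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Equivariant Willmore Moebius strips and Klein bottles]{Equivariant Willmore Moebius strips and Klein bottles in spheres}
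\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every translationally equivariant Willmore surface in $S^{n+2}$ extends to an immersion of the whole plane. We then prove that, in every codimension and for every circle action, the equivariant Willmore Moebius strips which close up to Klein bottles are dense among all of them. In $S^3$ we determine all equivariant Willmore Klein bottles and show that Lawson's $\tau_{2,1}$ has the least energy among them.
\end{abstract}
\maketitle

{\bf Keywords:} Willmore Moebius strips; Willmore Klein bottles; Delaunay potentials; spectral curves.

{\bf MSC(2020):} 53A31, 53C43, 14H70.

\section{Introduction}

Lawson's minimal Klein bottles $\tau_{m,l}$ in $S^3$ \cite{Lawson} are invariant under a circle action with weights $m$ and $l$. Building on the theory of Burstall and Kilian \cite{BK}, Dorfmeister and Wang \cite{DW} placed each of them in a one-parameter family of translationally equivariant (TE) Willmore Moebius strips. Their main theorem \cite[Theorem 7.3]{DW} lists the potentials of all such strips in $S^3$ and shows that only Lawson's are minimal in a space form. In higher codimension they characterize the potentials by a condition on a matrix exponential \cite[Theorem 7.2]{DW}.

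These results describe a neighbourhood of the center line. The Iwasawa decomposition for $SO^+(1,n+3)$ is not global, so the surfaces are obtained on strips of unknown width, and singular lines are expected in general \cite[Remark 5.5]{DW}. Klein bottles are left for later work \cite[Remark 7.6]{DW}. We treat both questions and obtain the following.
\begin{enumerate}
\item Singular lines never occur. Every TE Willmore surface in $S^{n+2}$, for any one-parameter group, extends to an immersion of $\C$ (Theorem \ref{thm-entire}).
\item For each circle action the TE Willmore Moebius strips form an explicit connected manifold (Proposition \ref{prop-data}), and those which close up to Klein bottles are dense in it (Theorem \ref{thm-dense}). In particular, every $S^{n+2}$, $n\ge1$, contains infinitely many full Willmore Klein bottles which are not minimal in any space form.
\item In $S^3$ a non-minimal strip closes up exactly when an explicit function of its parameter is rational. We determine the intervals of monotonicity of this function, and so obtain the complete list of equivariant Willmore Klein bottles. Each non-minimal one has more energy than the Lawson surface with the same weights (Theorem \ref{thm-S3}).
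\end{enumerate}
For $n\ge2$ we also give a necessary and sufficient closing condition for generic strips (Proposition \ref{prop-close}), but no list comparable to (3).

Equivariant Willmore tori in $S^3$ were described by Ferus and Pedit \cite{FP} through an integrable Hamiltonian system, and Heller \cite{Heller} studied their spectral curves. The double covers of the surfaces in (3) belong to this class; our contribution there is the solution of the closing problem. Willmore Klein bottles of other kinds appear in \cite{KS,BHM}, and explicit equivariant Willmore tori in $S^4$ in \cite{KW}. The separation of variables behind (3) is the classical one for the Neumann system \cite{Moser}. A similar one was used in \cite{EGJ} for minimal Klein bottles in $S^4$. The idea of closing surfaces by showing that a period map is non-degenerate comes from the theory of constant mean curvature tori \cite{EKT}. To obtain non-degeneracy near every real point we use a monodromy argument in the manner of Deligne \cite[4.4]{Deligne} and Katz \cite{Katz}.

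The plan is as follows. Section 2 treats the domain of definition of TE Willmore surfaces. Section 3 describes the Moebius strips and their spectral data. Section 4 proves the density theorem, and Section 5 is devoted to $S^3$.

\section{TE Willmore surfaces}

\subsection{Structure equations and Delaunay potentials}

We use the light cone model with the conventions of \cite{BPP,DW}. The Lorentz product of $\R^{n+4}_1$, $n\geq1$, is extended complex bilinearly, and $(a\wedge b)x=\ip bx a-\ip ax b$. Let $z=u+iv$. A conformal immersion $y$ into $S^{n+2}$ of a horizontal strip containing $\R$ is \emph{TE with generator} $A\in\mathfrak{so}(1,n+3)$ if $y(z+t)=e^{tA}y(z)$ for real $t$.

Let $Y$ be the canonical lift, $e_1=Y_u$, $e_2=Y_v$ and $V=\mathrm{span}(Y,e_1,e_2,Y_{z\bar z})$. Let $N\in V$ be the null vector with $N\perp e_1,e_2$ and $\ip YN=-1$. Write $Y_{zz}=-\frac s2Y+\kappa$ and $\beta=\nabla_{\bar z}\kappa$, where $\nabla$ is the connection of $V^\perp$. We trivialize $V^\perp$ by an orthonormal frame which is equivariant and parallel in $v$. Then $\nabla_u=\partial_u+\Omega$, and $\kappa,\beta\in\C^n$, $s\in\C$, $\Omega\in\mathfrak{so}(n)$ depend only on $v$. Put
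\[2\kappa=k_1+ik_2,\quad 4\beta=b_1+ib_2,\quad s=s_1+is_2,\quad c=s_1+2|\kappa|^2,\quad \tilde c=s_1-2|\kappa|^2 .\]
For $\psi$ in the normal frame the structure equations read
\begin{equation}\label{eq-str}
\begin{gathered}
e_{1u}=N-cY+k_1,\qquad e_{2u}=e_{1v}=s_2Y-k_2,\qquad e_{2v}=N+\tilde cY-k_1,\\
N_u=-ce_1+s_2e_2+b_1,\qquad N_v=s_2e_1+\tilde ce_2-b_2,\\
\psi_u=\Omega\psi+\ip\psi{b_1}Y-\ip\psi{k_1}e_1+\ip\psi{k_2}e_2,\\
\psi_v=-\ip\psi{b_2}Y+\ip\psi{k_2}e_1+\ip\psi{k_1}e_2 .
\end{gathered}
\end{equation}
The integrability conditions of \cite{BPP} and the Willmore equation $\nabla_{\bar z}\beta+\frac{\bar s}2\kappa=0$ become
\begin{equation}\label{eq-ode}
\begin{aligned}
\kappa'&=i(\Omega\kappa-2\beta),& \Omega'&=4i(\kappa\bar\kappa^t-\bar\kappa\kappa^t),\\
\beta'&=i(\Omega\beta+\bar s\kappa),& s'&=-4i\big(3\ip\kappa{\bar\beta}+\ip{\Omega\kappa-\beta}{\bar\kappa}\big).
\end{aligned}
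\end{equation}
Conversely, a solution of \eqref{eq-ode} and a frame at $z=0$ determine a unique TE Willmore immersion.

Let $F(z)\in SO^+(1,n+3)$ map the frame at $0$ to the frame at $z$. The system \eqref{eq-ode} is invariant under $(\kappa,\beta)\mapsto\lambda^{-1}(\kappa,\beta)$, $|\lambda|=1$. This gives the extended frame $F(z,\lambda)$, which is holomorphic in $\lambda\in\C^*$ and satisfies $F(0,\lambda)=I$. Write $F^{-1}\dd F=\mathbb A_\lambda(v)\dd u+\mathbb B_\lambda(v)\dd v$. The Delaunay potential of \cite[Proposition 5.1]{DW} is $D(\lambda)=\mathbb A_\lambda(0)$. We have $D(1)=A$, $\mathbb A_\lambda=F^{-1}D(\lambda)F$ and
\begin{equation}\label{eq-D}
D(\lambda)=\lambda^{-1}D_{-1}+D_0+\lambda\overline{D_{-1}},\qquad D_{-1}=2Y\wedge\beta-(e_1+ie_2)\wedge\kappa .
\end{equation}
Note that $D_{-1}^3=0$ and $\operatorname{rank}D_{-1}\le4$. The maps $F_\pm=e^{\mp ivD}F(iv,\lambda)$ satisfy $F_\pm^{-1}F_\pm'=\mathbb B_\lambda\mp i\mathbb A_\lambda$, which is a polynomial in $\lambda^{\pm1}$. Hence, as in \cite{BK,DW},
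\begin{equation}\label{eq-iwa}
F(z,\lambda)=e^{zD(\lambda)}F_+(v,\lambda)=e^{\bar zD(\lambda)}F_-(v,\lambda),
\end{equation}
where $F_+$ is holomorphic and invertible at $\lambda=0$, and $F_-$ at $\lambda=\infty$.

\subsection{The domain of definition}

\begin{theorem}\label{thm-entire}
Every solution of \eqref{eq-ode} exists and is bounded on $\R$. Hence every TE Willmore surface in $S^{n+2}$ extends to a TE Willmore immersion of $\C$, and the Iwasawa splitting \eqref{eq-iwa} of $e^{zD(\lambda)}$ exists for all $z\in\C$.
\end{theorem}

\begin{proof}
The eigenvalues of $\mathbb A_\lambda(v)$ do not depend on $v$. Replacing $(\kappa,\Omega,\beta,s)$ by $(t\kappa,t\Omega,t^2\beta,t^2s)$ turns $\mathbb A_\lambda$ into a conjugate of $t\mathbb A_\lambda$, as one sees by rescaling $Y$ and $N$. If a solution were unbounded, such rescalings with $t\to0$ would produce non-zero limit data for which $\mathbb A_1$ and $\mathbb A_i$ are nilpotent.

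A nilpotent element of $\mathfrak{so}(1,n+3)$ generates Euclidean translations, so it has rank at most $2$. By \eqref{eq-str}, the image of $\mathbb A_1$ is therefore spanned by $e_1$ and $N-cY+k_1$. The vectors $\mathbb A_1e_2$ and $\mathbb A_1\psi$ have no $N$-component, so they are multiples of $e_1$. Thus $s_2$, $k_2$, $\Omega$ and $b_1$ vanish. The same argument for $\mathbb A_i$ gives $k_1=b_2=0$. Finally $\mathbb A_1^3Y=-2s_1\mathbb A_1Y$ gives $s_1=0$. So the limit data vanish, a contradiction.
\end{proof}

\section{Equivariant Willmore Moebius strips in $S^{n+2}$}

\subsection{Initial data}\label{ss-data}

As in \cite{DW}, a \emph{TE Willmore Moebius strip}, or simply a \emph{strip}, is a TE Willmore immersion with $y\circ\mu=y$, where $\mu(z)=\bar z+\pi$. By Theorem \ref{thm-entire} and analyticity we take it to be defined on $\C$. On the span of $Y$ we have $e^{2\pi A}=I$. We can change $A$ on the orthogonal complement, so we assume $e^{2\pi A}=I$ throughout.

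Then $A$ is semisimple and has a Lorentzian kernel, of dimension $n_0\ge1$. Its other eigenvalues are $\pm ia_1,\dots,\pm ia_\nu$, with distinct positive integers $a_j$, the \emph{weights}, of multiplicities $n_j$. Put $E_\pm=\ker(e^{\pi A}\mp I)$. Let $\cM_A$ be the set of $(Y,k_1;e_2,b_2)\in E_+^2\times E_-^2$ such that $Y$ is forward null and
\begin{equation}\label{eq-data}
|AY|=|e_2|=1,\qquad k_1\perp Y,\ AY,\ A^2Y-k_1,\qquad b_2\perp e_2 .
\end{equation}
The following is an equivariant and global form of the Bj\"orling theorem of Brander and Wang \cite{BW}.

\begin{proposition}\label{prop-data}
Evaluation at $z=0$ is a bijection from the strips with generator $A$ onto $\cM_A$. This set is non-empty exactly when $A$ has both an even and an odd weight. It is then a connected real analytic manifold.
\end{proposition}

\begin{proof}
A strip satisfies $Y(\bar z)=e^{\pi A}Y(z)$. Hence at the origin $Y,e_1,N,k_1,b_1$ lie in $E_+$, while $e_2,k_2,b_2$ lie in $E_-$ and $s_2=0$. The conditions \eqref{eq-data} follow from \eqref{eq-str}.

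Given a point of $\cM_A$, we must put $e_1=AY$, $2c=\ip{A^2Y-k_1}{A^2Y-k_1}$ and $N=A^2Y-k_1+cY$. These vectors have the required inner products. Since $A$ is skew, there are unique $s,k_2,b_1,\Omega$ with $D(1)=A$. So exactly one TE Willmore immersion $y$ has this generator and these data. The immersion $e^{\pi A}y(\bar z)$ has the same generator and data. Hence $y$ is a strip.

The possible $Y$ form the complement, in a sphere of positive dimension, of a possibly empty subsphere of codimension at least $2$. The possible $e_2$ form a sphere of odd dimension. Each class in $\{Y,AY\}^\perp/\R Y$, taken in $E_+$, contains exactly one admissible $k_1$. So $\cM_A$ is a vector bundle over a connected base.
\end{proof}

We say that a strip \emph{closes up} if it has a period $iT$, $T\in\R\setminus\{0\}$. It then descends to the Klein bottle $\C/\langle\mu,z\mapsto z+iT\rangle$. Every conformal Klein bottle has this form, and its only conformal vector fields are the multiples of $\partial_u$. So the equivariant Willmore Klein bottles are exactly the strips which close up. A conformal diffeomorphism between two such Klein bottles lifts to a map $(u,v)\mapsto(\pm u+u_0,\pm v+v_0)$. Hence congruent ones have the same polynomial $\det(\zeta-D(\lambda))$.

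We call $A$ \emph{reduced} if it has an even and an odd weight and $n_j\le2$ for $0\le j\le\nu$. The smallest $A$-invariant subspace containing $Y,k_1,e_2,b_2$ is Lorentzian, and $A$ is reduced on it. By uniqueness, the strip lies in the corresponding subsphere. It therefore suffices to study reduced generators.

\subsection{The characteristic polynomial of the potential}

Let $A$ be reduced. Put
\[\Pi(x)=x^{n_0-1}\prod_{j=1}^\nu(x+a_j^2)^{n_j},\qquad r=\deg\Pi,\qquad d=\nu+r-2 .\]
Then $\det(\zeta-A)=\zeta^{2-n_0}\Pi(\zeta^2)$, and $r\ge3$ if and only if $n\ge2$. Let $\hat\cB$ be the complex vector space of pairs $(f,g)$ of rational functions such that $f\prod_j(x+a_j^2)$ and $g\Pi$ are polynomials, and $f=O(x^{-1})$, $g=O(x^{-3})$ at infinity. It has dimension $d$. Let $\cB=\cB_A$ be the hyperplane on which $f=O(x^{-2})$, and let $\cB_\R$ be its real part.

\begin{proposition}\label{prop-spec}
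There is a polynomial map $\Psi=(\pp,\qq):\cM_A\to\cB_\R$ such that
\begin{equation}\label{eq-char}
\det(\zeta-D(e^{i\theta}))=\det(\zeta-A)\big(1+\pp(\zeta^2)\sin^2\theta+\qq(\zeta^2)\sin^4\theta\big).
\end{equation}
It is a submersion on an open dense subset of $\cM_A$.
\end{proposition}

For the proof we need a formula. Write $X^*(\zeta)=X(-\zeta)$ and $\ell_j=b_j+\zeta k_j$. Let $G(X_1,X_2)$ be the $2\times2$ matrix with entries $\ip{X_i^*}{(\zeta-A)^{-1}X_j}$, and put
\[M_+=\diag(0,-\zeta)-G(Y,-k_1),\qquad M_-=\diag(\zeta^3+2c\zeta,0)-G(\ell_2,-e_2).\]

\begin{lemma}\label{lem-formula}
$\det(\zeta-D(e^{i\theta}))=\det(\zeta-A)\det(\cos^2\theta\, I+\sin^2\theta\,M_+M_-)$.
\end{lemma}

\begin{proof}
Consider the equation $(\zeta-D(e^{i\theta}))X=f_0Y+g_0e_2+\psi_0$, where $X\equiv fN+ge_2+\psi$ modulo $Y,e_1$, and $\psi,\psi_0$ are normal. Its $N$- and $e_1$-components determine the two omitted coefficients of $X$. With $\ell=\cos\theta\,\ell_1+\sin\theta\,\ell_2$ and $k=\cos\theta\,k_2-\sin\theta\,k_1$, the other components read
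\begin{equation}\label{eq-lin}
(\zeta^3+2c\zeta)f-\ip{\ell^*}\psi=f_0,\quad \zeta g-\ip k\psi=g_0,\quad (\zeta-\Omega)\psi=f\ell-gk+\psi_0 .
\end{equation}
The operator $R=(\zeta-\Omega)^{-1}$ preserves the splitting of $V^\perp$ by $E_\pm$. Put
\[\alpha_j=\zeta^3+2c\zeta-\ip{\ell_j^*}{R\ell_j},\qquad \gamma_j=\ip{k_j}{R\ell_j},\qquad \delta_j=\zeta+\ip{k_j}{Rk_j},\]
so that $\gamma_j^*=-\ip{\ell_j^*}{Rk_j}$. Eliminating $\psi$, we find that $\det(\zeta-D(e^{i\theta}))$ equals
\[\det(\zeta-\Omega)\det\begin{pmatrix}\alpha_1\cos^2\theta+\alpha_2\sin^2\theta&(\gamma_1^*-\gamma_2^*)\cos\theta\sin\theta\\(\gamma_1-\gamma_2)\cos\theta\sin\theta&\delta_2\cos^2\theta+\delta_1\sin^2\theta\end{pmatrix}.\]
In particular $\det(\zeta-A)=\det(\zeta-\Omega)\alpha_1\delta_2$. Solving \eqref{eq-lin} for $\theta=0$ gives
\[M_+=\frac1{\alpha_1}\begin{pmatrix}1&\gamma_1^*\\\gamma_1&\gamma_1\gamma_1^*-\alpha_1\delta_1\end{pmatrix},\qquad M_-=\frac1{\delta_2}\begin{pmatrix}\alpha_2\delta_2-\gamma_2\gamma_2^*&\gamma_2^*\\\gamma_2&-1\end{pmatrix}.\]
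Hence $\det M_+=-\delta_1/\alpha_1$, $\det M_-=-\alpha_2/\delta_2$ and
\[\alpha_1\delta_2\tr(M_+M_-)=\alpha_1\delta_1+\alpha_2\delta_2-(\gamma_1-\gamma_2)(\gamma_1^*-\gamma_2^*).\]
The lemma follows by expanding both determinants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-spec}]
The lemma gives \eqref{eq-char} with
\[\pp=\tr(M_+M_-)-2,\qquad \QQ:=1+\pp+\qq=\det M_+\det M_- .\]
These functions are real and even in $\zeta$, since $D(e^{i\theta})$ is real and skew. The matrix $M_\pm$ has simple poles at the eigenvalues of $A|_{E_\pm}$. Each residue is minus the Hermitian Gram matrix of the components of its two vectors in that eigenspace. The two sets of poles are disjoint, so $\pp$ has only simple poles in $\zeta$. Being even, it has none at $0$. By \eqref{eq-char}, $\qq\Pi$ is a polynomial. As $D_{-1}$ is nilpotent, for $j\geq1$ the coefficient of $\zeta^{n+4-j}$ in \eqref{eq-char} has a pole of order less than $j$ at $\lambda=0$. Hence $\pp=O(\zeta^{-4})$ and $\qq=O(\zeta^{-6})$. So $\Psi$ maps into $\cB_\R$.

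Since $\cM_A$ is connected and analytic, it suffices to find one point where $\Psi$ is a submersion. The image of $\Psi$ is semi-algebraic, so by Sard's theorem this is equivalent to its being Zariski dense. We use induction on $n$.

For $n=1$ there are two weights, $m$ even and $l$ odd. Then $k_1=b_1=0$, $\Omega=0$, $|k_2|=l$ and $2c=m^2$. With $x=\zeta^2$ we obtain
\begin{equation}\label{eq-base}
\begin{gathered}
\det M_+=-\frac1{x+m^2},\qquad \det M_-=-\frac{x^2+(m^2+l^2)x-|b_2|^2}{x+l^2},\\
\pp=-\frac{m^2l^2+|b_2|^2}{(x+m^2)(x+l^2)},\qquad \qq=0 .
\end{gathered}
\end{equation}
This proves the claim, as $\dim\cB=1$. Here $M_+M_-$ has the distinct eigenvalues $1$ and $1+\pp$. Every $\cM_A$ contains such data. Hence, at a given $\zeta$ where the matrices concerned are defined, generic data have $\det M_\pm\ne0$ and $M_+M_-$ not scalar.

For $n\ge2$, $A$ arises from a smaller reduced generator $A'$ in one of the following two ways. In both cases $\cM_{A'}\subset\cM_A$ and $\cB_{A'}\subset\cB_A$, compatibly with $\Psi$.

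(a) \emph{One of $n_0,\dots,n_\nu$ is raised from $1$ to $2$.} Then $\cB_{A'}$ is a hyperplane. The Zariski closure of the image is irreducible and contains it, so one value of $\Psi$ outside $\cB_{A'}$ is enough. For generic data the Gram matrix at the doubled eigenvalue is invertible. To see this, give $Y$ (or $e_2$) a non-zero component in the old summand only, and $k_1$ (or $b_2$) a non-zero component in the new one. The determinant of the other matrix $M_\mp$ is generically non-zero there. Then $\QQ$ has a double pole in $\zeta$, as required.

(b) \emph{A plane $E$ with a new weight $a$ is added.} Let $a$ be even; for odd $a$ exchange the roles of $M_+$ and $M_-$. The residues of $\pp$ and $\QQ$ at $\zeta=ia$ are coordinates on $\cB_A/\cB_{A'}$. Take generic data in $\cM_{A'}$ and add $\varepsilon X$, $X\in E^2$, to $(Y,k_1)$. By the implicit function theorem, a smooth correction of order $\varepsilon^2$ in the old components restores \eqref{eq-data} and the nullity of $Y$. Up to $O(\varepsilon^4)$ the two residues are
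\[-\varepsilon^2\tr(G_XM_-),\qquad -\varepsilon^2\det M_-\,\tr(G_X\adj M_+).\]
Here $M_\pm$ are the old matrices at $ia$, and the Gram matrix $G_X$ runs through all non-negative Hermitian matrices of rank at most $1$. Since $\det M_-\neq0$ and $M_+M_-$ is not scalar, these two quadratic forms in $X$ are linearly independent. So they define a map of rank $2$ at some $X$. Now divide the two residues by $\varepsilon^2$, keep a $\cB_{A'}$-component of $\Psi$, and let $\varepsilon\to0$. The $C^1$-limit is a submersion in the old data and $X$. Hence $\Psi$ is a submersion for small $\varepsilon\ne0$.
\end{proof}

\section{Equivariant Willmore Klein bottles in $S^{n+2}$}

\begin{theorem}\label{thm-dense}
Let $n\geq1$, and let $A\in\mathfrak{so}(1,n+3)$ satisfy $e^{2\pi A}=I$. Then the strips which close up to Klein bottles are dense in $\cM_A$. If $A$ is reduced, this remains true for those which are moreover full and not conformally equivalent to a minimal surface in a space form, and these lie in infinitely many congruence classes.
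\end{theorem}

Thus every TE Willmore Moebius strip is a limit, smoothly on compact sets, of Willmore Klein bottles with the same circle action. By Section \ref{ss-data} we may assume that $A$ is reduced. The case $n=1$ is contained in Theorem \ref{thm-S3}. In this section let $n\ge2$, so that $r\ge3$ and $d\ge3$.

\subsection{The spectral curve}

For $\bb=(\pp,\qq)\in\cB$ put $\QQ=1+\pp+\qq$ and $\Delta=\pp^2-4\qq$. Let $\cB^\circ$ be the Zariski open set where the following hold.
\begin{enumerate}
\item At each $-a_j^2$, $\pp$ has a simple pole and $\Delta$ a double pole.
\item The polynomials $\Pi\qq$ and $\Pi\QQ$ are prime to $\Pi$, and $\deg\Pi\qq=r-3$.
\item The finite zeros of $\qq$, $\QQ$, $\Delta$ are simple and non-zero, and $\QQ$, $\Delta$ have no common zero.
\end{enumerate}
This set is not empty. Choose $\pp,\qq$ with the required poles and zeros and without a common finite zero. Multiply $\qq$ by a generic constant, and then pass to $(\pp/w_0,\qq/w_0^2)$ for generic $w_0$.

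For $\bb\in\cB^\circ$ consider the compact Riemann surfaces
\[\Gamma:\ w^2+\pp(x)w+\qq(x)=0,\qquad \Sigma\to\Gamma:\ \eta^2=x(w-1).\]
After multiplying the first equation by $\Pi$, the affine models in $\C^2$ and $\C^3$ are smooth. By \eqref{eq-char}, an eigenvalue $\zeta$ of $D(\lambda)$, $\lambda=e^{i\theta}\in\C^*$, defines the point
\begin{equation}\label{eq-point}
(x,w,\eta)=(\zeta^2,\ \sin^{-2}\theta,\ \zeta\cot\theta)\in\Sigma .
\end{equation}
The only exception is the constant eigenvalue $0$ when $n_0=1$. For all but finitely many $\lambda$ the eigenvalues are simple.

Put $\chi=2w+\pp$, so that $\chi^2=\Delta$. The map $x:\Gamma\to\C P^1$ branches at the $2\nu+n_0-4\geq1$ finite zeros of $\Delta$, at $\infty$, and at $0$ if $n_0=2$. So $\Gamma$ has genus $\nu+n_0-3$. The function $w$ has $r$ simple poles, and a triple zero at $\infty$. The cover $\Sigma\to\Gamma$ branches at the poles of $w$, at the $r$ points $w=1$, and at the two points $x=0$ if $n_0=1$. Let $\iota$ be its involution. Over $\infty$ lie two points $\infty_\pm$, at which $1/\eta$ is a local coordinate.

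By Riemann--Hurwitz the $\iota$-anti-invariant part $H$ of $H_1(\Sigma,\C)$ has dimension $2d$. We identify $(f,g)\in\hat\cB$ with the function $h=fw+g$. The forms
\[\omega_h=\frac{h\,\dd x}{\chi\eta},\qquad h\in\hat\cB,\]
are holomorphic, as one checks at the points just listed and over the $-a_j^2$. So they are all the anti-invariant holomorphic forms. Taking the trace to the $x$-line gives
\begin{equation}\label{eq-res}
\sum_\pm\Res_{\infty_\pm}\eta\,\omega_h=2\Res_{x=\infty}f\,\dd x .
\end{equation}
This is a real functional on $\hat\cB$ with kernel $\cB$.

For real $\bb$, complex conjugation acts on $\Sigma$ and reverses the intersection form. The cycles in $H$ which it fixes span a Lagrangian subspace $\Lambda_\bb$ defined over $\mathbb Q$. For real $h$ the periods of $\omega_h$ over real classes in $\Lambda_\bb$ are real.

\subsection{The closing condition}

\begin{proposition}\label{prop-close}
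Let $y$ be a strip with $\bb=\Psi(y)\in\cB^\circ$. Then $y$ closes up if and only if there is a non-zero integral class $\gamma\in\Lambda_\bb$ with $\oint_\gamma\omega_h=0$ for all $h\in\cB$. In this case $\kappa$ and $\beta$ are linearly independent at the origin.
\end{proposition}

\begin{proof}
Let $\gamma$ be such a class. By \eqref{eq-res} there is a real $T\ne0$ with
\begin{equation}\label{eq-rec}
\oint_\gamma\omega=T\sum_\pm\Res_{\infty_\pm}\eta\,\omega
\end{equation}
for all holomorphic forms $\omega$ on $\Sigma$; for invariant forms both sides vanish. By the reciprocity law, \eqref{eq-rec} says that $\pm2\pi i$ times the Poincar\'e dual of $\gamma$ is the class of an anti-invariant differential $\varpi$ with the principal parts of $-T\dd\eta$ at $\infty_\pm$ and no other poles. Put $\varphi=\exp\int\varpi$, integrating from a fixed point of $\iota$. Then $\varphi\circ\iota=1/\varphi$, and $\varphi e^{T\eta}$ is holomorphic and non-zero at $\infty_\pm$. After doubling $\gamma$ and $T$, we have $\varphi=1$ at all fixed points of $\iota$.

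Let $C(\lambda)$ act on each eigenline of $D(\lambda)$ by the value of $\varphi$ at \eqref{eq-point}, and by $1$ on the kernel if $n_0=1$. We study $C$ near each point of $\C P^1$. The same arguments apply to $C^{-1}$.

\emph{Points $\lambda\ne0,\infty,\pm1$.} The affine model of $\Sigma$ is smooth, so $\varphi$ is locally the restriction of a holomorphic function of $(\lambda,\zeta)$. If $n_0=1$, then near $x=0$ we can write $\log\varphi=\eta\,\phi(x,w)$, so that this function equals $1$ for $\zeta=0$. By the holomorphic functional calculus $C$ is holomorphic.

\emph{The points $\lambda=\pm1$.} Here $C$ has at most a pole. For $|\lambda|=1$ the eigenprojections stay bounded. Indeed, a cluster of eigenvalues near $\pm ia_j$ belongs to a definite subspace on which $D(\lambda)$ is skew-Hermitian. The cluster near $0$ belongs to a line, or to a Lorentzian plane whose null lines are the eigenlines. The points \eqref{eq-point} tend to poles of $w$, where $\varphi=1$. So $C$ is holomorphic and $C(\pm1)=I$.

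\emph{The points $\lambda=0,\infty$.} We claim that $Ce^{T\cot\theta\,D}$ is holomorphic there, and treat $\lambda=0$. Since $D_{-1}^3=0$, the matrix $\lambda^2D^3$ is holomorphic at $0$. We have $w\sim-4\lambda^2$, and $w$ has a triple zero at $\infty\in\Gamma$. So six eigenvalues $\zeta$ are unbounded. They form two triples, which tend to $\infty_+$ and $\infty_-$, and on which $\lambda^2\zeta^3$ has opposite non-zero limits. The spectral subspaces of $\lambda^2D^3$ therefore give a holomorphic $D$-invariant splitting $U_+\oplus U_-\oplus U_0$ near $\lambda=0$, with $\dim U_\pm=3$.

On $U_\pm$ the operator $D^{-1}=\lambda^2D^2(\lambda^2D^3)^{-1}$ is holomorphic. As $\varphi e^{T\eta}$ is a holomorphic function of $1/\eta$, the claim holds on $U_\pm$. Moreover $\det(\lambda D|_{U_\pm})$ has a simple zero, so $D_{-1}$ has rank $2$ on each of $U_\pm$. Hence $\operatorname{rank}D_{-1}=4$, which means that $\kappa,\beta$ are independent, and $D_{-1}$ vanishes on $U_0$. So $D|_{U_0}$ is holomorphic, and the functional calculus proves the claim on $U_0$.

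Now $\cot\theta=-i+O(\lambda^2)$ at $0$, and $\cot\theta=i+O(\lambda^{-2})$ at $\infty$. By \eqref{eq-iwa}, $C(\lambda)^{-1}F(iT,\lambda)$ is holomorphic on $\C P^1$. It is therefore the constant $F_0=F(iT,1)=F(iT,-1)$. The change $\lambda\mapsto-\lambda$ conjugates $F$ by the reflection in $V$, so $F_0$ preserves $V$. Also $F_0\mathbb A_\lambda(T)F_0^{-1}=D(\lambda)$.

Thus $V$, $D_0$ and $D_{-1}$ are the same whether formed at $0$ or at $iT$. They determine the data. The plane $D_{-1}(V^\perp_\C)=\mathrm{span}(Y,e_1+ie_2)$ gives $\R Y$, and $|AY|=1$ gives $Y$ and $e_1$. Then $D_0e_1$ gives the null vector $N$, the plane gives $e_2$, and \eqref{eq-D} gives $\kappa$ and $\beta$. Hence $y(z+iT)=y(z)$.

Conversely, let $iT$ be a period. Then $F_0=F(iT,1)$ only rotates the normal frame, so $F(z+iT,\lambda)=C(\lambda)F(z,\lambda)F_0$ for an orthogonal $C(\lambda)$ commuting with $D(\lambda)$. Let $\varphi(\lambda,\zeta)$ be its eigenvalue on the $\zeta$-eigenline. The reflection in $V$, orthogonality and the symmetry $\mu$ give
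\[\varphi(-\lambda,\zeta)=\varphi(\lambda,\zeta),\qquad \varphi(\lambda,-\zeta)=\varphi(\lambda^{-1},\zeta)=\varphi(\lambda,\zeta)^{-1}.\]
So $\varphi$ is a holomorphic function without zeros on $\Sigma\setminus\{\infty_\pm\}$, and $\varphi\circ\iota=1/\varphi$. By \eqref{eq-iwa}, $\varphi e^{T\eta}$ and its inverse are bounded at $\infty_\pm$. Up to sign, the integral class $\gamma$ dual to $\dd\log\varphi/2\pi i$ then satisfies \eqref{eq-rec}. Its periods on real forms are real, so $\gamma\in\Lambda_\bb$.
\end{proof}

\subsection{Non-degeneracy of the periods}

Transport $\gamma\in H$ to nearby curves. Define a bilinear form on $\cB$ by
\[\cQ_{\gamma,\bb}(h,h')=\partial_h\oint_\gamma\omega_{h'},\]
where $\partial_h$ is the derivative with respect to $\bb$ in the direction $h$.

\begin{lemma}\label{lem-hess}
For each $\bb\in\cB^\circ$ there is $h_0\in\hat\cB\setminus\cB$ such that $\cQ_{\gamma,\bb}$ is non-degenerate for the Poincar\'e dual $\gamma$ of $\omega_{h_0}$.
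\end{lemma}

\begin{proof}
The branch values of $x:\Sigma\to\C P^1$ which move with $\bb$ are the $x_\rho=x(\rho)$, where $\rho\in\Gamma$ is a finite point with $\chi=0$ or $w=1$. Differentiate a local primitive of $\omega_{h'}$ at fixed $x$. The result is $-(\partial_hx_\rho)\,\omega_{h'}/\dd x$ plus a holomorphic function. So the reciprocity law gives Rauch's formula: up to a non-zero constant,
\begin{equation}\label{eq-rauch}
\cQ_{\gamma,\bb}(h,h')=\sum_\rho(\partial_hx_\rho)\Res_\rho\frac{h_0h'\,\dd x}{\Delta\,x\,(w-1)} .
\end{equation}
We have $\partial_hx_\rho=4h/\Delta'$ where $\chi=0$, and $\partial_hx_\rho=-h/\QQ'$ where $w=1$. So each term is a non-zero constant times $h_0(\rho)h(\rho)h'(\rho)$.

First take $h_0=w\chi=-\pp w-2\qq$. Only the points $w=1$ contribute, and there $\dd w/\dd x=-\QQ'/\chi$. We get the form
\[\cQ_1(h,h')=\sum_{w(\rho)=1}\frac{\partial_hx_\rho\;\partial_{h'}x_\rho}{x_\rho}.\]
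These $x_\rho$ are the roots of $\Pi\QQ$. As $\bb$ varies, $\Pi\QQ$ runs through all monic polynomials of degree $r$ with root sum $-\sum_{j\geq1} n_ja_j^2$. So $h\mapsto(\partial_hx_\rho)$ maps $\cB$ onto the hyperplane $\sum\xi_\rho=0$. On it the form $\sum\xi_\rho^2/x_\rho$ is non-degenerate, because $\sum x_\rho\ne0$. The radical of $\cQ_1$ is therefore $\cB_0=\{(f,-f)\in\cB\}$. Here the numerator of $f$ is an arbitrary polynomial of degree at most $\nu-3$.

At the $2\nu+n_0-4$ zeros of $\Delta$, an element $h_0=(f_0,g_0)\in\hat\cB$ takes the values of $g_0-\pp f_0/2$. This can be any rational function with denominator $x^{n_0-1}\prod(x+a_j^2)^2$ and numerator of degree at most $2\nu+n_0-4$: choose $f_0$ to match the double poles. So we can choose $h_0$ to be non-zero at exactly $\nu-2$ of these points. On $\cB_0$ the resulting form $\cQ_2$ is a sum of $\nu-2$ terms $c_\rho f(x_\rho)^2$ with $c_\rho\ne0$. Hence it is non-degenerate there.

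It follows that $\cQ_1+\varepsilon\cQ_2$ is non-degenerate for small $\varepsilon\ne0$. A further small change of $h_0$ moves it out of $\cB$.
\end{proof}

The next lemma uses the following theorem of Katz \cite[Chapters 2 and 5]{Katz}; see also \cite{DR}. \emph{Let $\mathcal V$ be an irreducible complex local system of rank at least $2$ on $\C\setminus S$, with $S$ finite, and let $\mathcal L_{w_0}$ be the local system of $\sqrt{w-w_0}$. Then the middle convolution $w_0\mapsto H^1(\C P^1,j_*(\mathcal V\otimes\mathcal L_{w_0}))$ is an irreducible local system on $\C\setminus S$.} Here $j$ is the inclusion into $\C P^1$.

\begin{lemma}\label{lem-mon}
The monodromy of $H$ over $\cB^\circ$, together with $-I$, generates a Zariski dense subgroup of $Sp(H)$.
\end{lemma}

\begin{proof}
Fix a generic $\bb$ and consider the family $(\pp/w_0,\qq/w_0^2)$. Up to signs its monodromy is the monodromy group $\mathcal G$ of the covers $\eta^2=x(w-w_0)$ of the fixed curve $\Gamma$.

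The fibre $w=w_0\ne0$ of $\Gamma$ is given by the roots of $\Pi\cdot(1+\pp/w_0+\qq/w_0^2)$. For fixed $w_0$ this runs, as $\bb$ varies, through all monic polynomials of degree $r$ with the given root sum. Those with a triple root, two double roots, or both a multiple root and the root $0$, have codimension at least $2$. So for generic $\bb$ they occur for no $w_0$. At each singular value $w_0\ne0$, therefore, exactly two branch points collide, and the local monodromy on $H$ is a transvection or trivial. At $w_0=0$ three branch points collide at $\infty$. The local monodromy $g_0$ is a product of two Dehn twists, so $\operatorname{rank}(g_0-I)\le2$.

Let $\mathcal V$ be the direct image under $w$ of the local system of $\sqrt x$ on $\Gamma$. Its middle convolution is $H^*\cong H$. Its monodromy group consists of signed permutations of $r$ letters and is transitive on the letters. The local monodromy at $w=\infty$ is trivial, so the group is generated by the reflections at the singular values $w_0\ne0$. Hence it has type $B_r$, $D_r$ or $A_{r-1}$. In the last case it fixes a vector, so $\sqrt x$ is single-valued on $\Gamma$. This is impossible, since $x\Delta$ is not a square. As $r\ge3$, $\mathcal V$ is irreducible. By Katz's theorem $\mathcal G$ is irreducible on $H$. In particular it is not cyclic, so some transvection is non-trivial.

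Let $(\cdot,\cdot)$ be the intersection form. Let $\mathcal C$ be the closed cone of those $\delta\in H$ for which all maps $\gamma\mapsto\gamma+t(\gamma,\delta)\delta$ lie in the Zariski closure of $\mathcal G$. It is invariant under this closure and contains the vanishing cycles. Let $U\ne0$ be a maximal linear subspace of $\mathcal C$. If $\delta\in\mathcal C$ is not orthogonal to $U$, its transvections show that $U+\C\delta\subset\mathcal C$. So $\mathcal C\subset U\cup U^\perp$.

Hence the $\mathcal G$-translates of $U$ are pairwise equal or orthogonal. By irreducibility $H$ is their direct sum. The transvections preserve each summand, so $g_0$ permutes the summands cyclically. With two or more summands we would have $\operatorname{rank}(g_0-I)\ge d\ge3$. Thus $U=H$. The Zariski closure contains all transvections, so it is $Sp(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense} for $n\geq2$]
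Over the universal cover of $\cB^\circ$ we regard $H$ as fixed. Let $L_\bb\subset H$ be the annihilator of the $\omega_h$, $h\in\cB$. It has dimension $d+1$, and $L_\bb^\perp\subset L_\bb$ consists of the duals of these forms. Call a Lagrangian subspace $\Lambda\subset H$ \emph{good at} $\bb$ if $\Lambda\cap L_\bb$ is a line $\C\gamma$ and $\cQ_{\gamma,\bb}$ is non-degenerate. By Cramer's rule this is the non-vanishing of a function which is polynomial in the Pl\"ucker coordinates of $\Lambda$ and holomorphic in $\bb$.

The set $Z$ of Lagrangians which are nowhere good is thus Zariski closed and invariant under monodromy. By Lemma \ref{lem-mon} it is invariant under $Sp(H)$, which acts transitively. The class $\gamma$ of Lemma \ref{lem-hess} lies in $L_\bb\setminus L_\bb^\perp$. A Lagrangian through $\gamma$ which meets $L_\bb^\perp$ trivially is good at $\bb$. Hence $Z$ is empty.

Let $\mathcal O\subset\cM_A$ be open and non-empty. By Proposition \ref{prop-spec}, $\Psi(\mathcal O)$ contains a ball in $\cB^\circ\cap\cB_\R$. Over this ball $\Lambda_\bb=\Lambda$ is constant. Since $\Lambda\notin Z$, the identity theorem shows that $\Lambda$ is good at some point $\bb_0$ of the ball. The line $\Lambda\cap L_{\bb_0}$ is spanned by a real class $\gamma_0$. By the implicit function theorem, each real $\gamma\in\Lambda$ near $\gamma_0$ lies in $L_\bb$ for some real $\bb$ near $\bb_0$. Take $\gamma$ rational. By Proposition \ref{prop-close}, the strips in $\mathcal O\cap\Psi^{-1}(\bb)$ close up.

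They are full, because otherwise $\Pi\qq$ would not be prime to $\Pi$. They are not minimal in a space form, because the Codazzi equation of such a surface makes $\beta$ a multiple of $\kappa$. Infinitely many values of $\bb$ occur, and hence infinitely many congruence classes.
\end{proof}

\section{Equivariant Willmore Klein bottles in $S^3$}

\subsection{The classification}

Let $\R^5_1=\R\oplus\C\oplus\C$ and $A=\diag(0,im,il)$, with $m>0$ even and $l>0$ odd. A common factor of $m$ and $l$ is removed by rescaling $z$, which amounts to passing to a quotient. So let $m,l$ be coprime. After rotations commuting with $A$, the data \eqref{eq-data} are
\[Y=\tfrac1m(1,1,0),\qquad k_1=0,\qquad e_2=(0,0,-i),\qquad b_2=(0,0,mlt),\quad t\in\R .\]
Complex conjugation combined with $z\mapsto-z$ changes the sign of $t$, so we take $t\ge0$. Denote the strip by $y_{m,l,t}$. These are the strips of \cite[Theorem 7.3]{DW}, with $mlt=2\sqrt2|\beta^*|$. By that theorem $y_{m,l,0}=\tau_{m,l}$, and for $t>0$ the strip is not minimal in any space form. Put
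\[k=\frac{|m-l|}{m+l},\qquad \sigma=\frac{m^2+l^2}{2ml}=\frac{1+k^2}{1-k^2},\qquad \Theta(t)=\frac12+\frac{\cJ(t)}{2\,\cI(t)},\]
where
\begin{align*}
\cI(t)&=\int_1^\sigma\frac{\dd w}{\sqrt{(\sigma-w)(w^2-1)(w^2+t^2)}},\\
\cJ(t)&=\int_1^\infty\frac{\dd w}{\sqrt{(\sigma+w)(w^2-1)(w^2+t^2)}} .
\end{align*}
Let $K,E$ be the complete elliptic integrals of modulus $k$, and let $W=\int(1+H^2)\,\dd A$ be the Willmore energy.

\begin{theorem}\label{thm-S3}\
\begin{enumerate}
\item The strip $y_{m,l,t}$ closes up if and only if $t=0$ or $\Theta(t)\in\mathbb Q$. The resulting Klein bottles, taken with their least period, are pairwise non-congruent. Every equivariant Willmore Klein bottle in $S^3$ is congruent to a finite cover of one of them.
\item We have $\frac12<\Theta<1$, and $\Theta(t)\to1$ as $t\to\infty$. The equation $6E=(5-k^2)K$ has a unique root $k_*\in(0,1)$, and $k_*>3/5$. If $k\le k_*$, then $\Theta$ is strictly increasing. If $k>k_*$, then $\Theta$ decreases strictly to a minimum at some $t>0$ and then increases strictly.
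\item Each of these Klein bottles with $t>0$ has $W>W(\tau_{m,l})$. Hence $\tau_{2,1}$ is the unique equivariant Willmore Klein bottle of least energy in $S^3$.
\end{enumerate}
\end{theorem}

Thus for $k\le k_*$ the non-minimal Klein bottles with weights $m,l$ correspond bijectively to the rational numbers in $(\Theta(0),1)$. For $k>k_*$ there are two for each rational number in $(\min\Theta,\Theta(0))$, and one for each rational number in $\{\min\Theta\}\cup[\Theta(0),1)$. Numerically $k_*\approx0.67$, and $\Theta(0)\approx0.727$ for $(m,l)=(2,1)$.

\subsection{Separation of variables}

Let $t>0$, and put
\[P(\xi)=\xi(\xi-m^2)(\xi-l^2),\qquad Q(\xi)=\xi^2-(m^2+l^2)\xi-m^2l^2t^2 .\]
Let $S_1$ be the interval between the negative root of $Q$ and $0$, and $S_2$ the interval between $m^2$ and $l^2$. Put $T_j=\int_{S_j}\dd\xi/\sqrt{PQ}$.

\begin{lemma}\label{lem-sep}
The strip $y_{m,l,t}$, $t>0$, closes up if and only if $T_1/T_2\in\mathbb Q$.
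\end{lemma}

\begin{proof}
Let $\psi$ be the unit section of $V^\perp$. The number $2iT$ is a period exactly when $y(\cdot+iT)$ is again a strip. This holds exactly when $\psi(iT)\in E_-$. The condition is necessary by the form of the data above. Conversely, if it holds, then $\psi,\psi_u$ span $E_-$ at $iT$. Then \eqref{eq-str} gives successively $Y,e_1\in E_+$, $k_1=0$, $N\in E_+$ and $e_2\in E_-$, so the data at $iT$ lie in $\cM_A$.

The conformal Gauss map $\psi$ is harmonic, that is, $\psi_{uu}+\psi_{vv}=-2\rho\psi$ with $\rho=|\psi_u|^2=4|\kappa|^2$. At the origin $\psi=(0,0,1)$ and $\psi_v=-l(t,t+i,0)$. So $\psi=(x_0,e^{i(mu+u_0)}x_1,e^{ilu}x_2)$ with real functions $x_j(v)$ and a real constant $u_0$. With $(c_0,c_1,c_2)=(0,m^2,l^2)$ and $(\epsilon_0,\epsilon_1,\epsilon_2)=(-1,1,1)$ we have
\[x_j''=(c_j-2\rho)x_j,\qquad \rho=m^2x_1^2+l^2x_2^2,\qquad \sum\epsilon_jx_j^2=1,\]
and $x(0)=(0,0,1)$, $x'(0)=(-lt,l\sqrt{1+t^2},0)$. Put
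\[U_0=\sum\frac{\epsilon_jx_j^2}{\xi-c_j},\qquad U_1=\sum\frac{\epsilon_jx_jx_j'}{\xi-c_j},\qquad U_2=\sum\frac{\epsilon_jx_j'^2}{\xi-c_j}-1 .\]
Then $U_0'=2U_1$, $U_1'=U_2+(\xi-2\rho)U_0$ and $U_2'=2(\xi-2\rho)U_1$. So $U_1^2-U_0U_2$ is independent of $v$. Its value at $v=0$ is $Q/P$.

Write $U_0=(\xi-\xi_1)(\xi-\xi_2)/P$. The signs of the residues give $\xi_1\le0$ and $\xi_2\in S_2$. The expansion at infinity gives $\rho=m^2+l^2-\xi_1-\xi_2$. Define $\tau$ by $\dd v=(\xi_2-\xi_1)\dd\tau$, $\tau(0)=0$. Evaluating the first integral at $\xi=\xi_j$, we get
\[(\dd\xi_j/\dd\tau)^2=4P(\xi_j)Q(\xi_j),\qquad \xi_1(0)=0,\quad \xi_2(0)=m^2 .\]
The analytic functions $\xi_j$ are not constant, since $x_0,x_1\not\equiv0$. The zeros of $PQ$ are simple. So $\xi_j$ oscillates in $S_j$ with period $T_j$, and $\tau$ ranges over $\R$. Finally, $\psi\in E_-$ means $x_0=x_1=0$, that is, $\xi_1=0$ and $\xi_2=m^2$. This happens exactly for $\tau\in T_1\Z\cap T_2\Z$.
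\end{proof}

\begin{lemma}\label{lem-ratio}
We have $T_1/T_2=\Theta(t)$. Moreover, with $h(w)=((\sigma-w)(1-w^2))^{-1/2}$,
\begin{equation}\label{eq-sum}
\cI(t)+\cJ(t)=\int_0^\pi h(it\cos\phi)\,\dd\phi .
\end{equation}
\end{lemma}

\begin{proof}
Replace $\xi$ by $ml\,\xi$. Up to a common factor in $T_1$ and $T_2$, the product $PQ$ becomes $\xi(\xi^2-2\sigma\xi+1)(\xi^2-2\sigma\xi-t^2)$.

In $T_2$ substitute $w^2=\xi(2\sigma-\xi)$. The two branches $\xi_\pm$ satisfy $|\dd\xi_\pm|=w\,\dd w/\sqrt{\sigma^2-w^2}$ and $\xi_+^{-1/2}+\xi_-^{-1/2}=\sqrt{2(\sigma+w)}/w$. This gives $T_2=\sqrt2\,\cI$.

In $T_1$ substitute $\omega^2=\xi(\xi-2\sigma)$. Then $\sqrt{-\xi}=\operatorname{Im}\sqrt{2(\sigma+i\omega)}$, and so
\[T_1=\sqrt2\int_0^t\frac{\operatorname{Re}\,(\sigma+i\omega)^{-1/2}\,\dd\omega}{\sqrt{(1+\omega^2)(t^2-\omega^2)}}=\frac1{\sqrt2}\int_0^\pi h(it\cos\phi)\,\dd\phi .\]

The form $h(w)(w^2+t^2)^{-1/2}\dd w$ is single-valued off the cuts $[-it,it]$, $[1,\sigma]$ and $(-\infty,-1]$. We take $h(0)>0$ and $(w^2+t^2)^{-1/2}\sim1/w$. Its counterclockwise integral around the first cut is $2i$ times the right side of \eqref{eq-sum}. Its clockwise integrals around the other two are $2i\cI$ and $2i\cJ$. The integrand is $O(|w|^{-5/2})$, so Cauchy's theorem gives \eqref{eq-sum}.
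\end{proof}

\subsection{Proof of Theorem \ref{thm-S3}}

(1). This follows from Lemmas \ref{lem-sep} and \ref{lem-ratio} and Section \ref{ss-data}. Note that by \eqref{eq-base} the polynomial $\det(\zeta-D(\lambda))$ determines $m$, $l$ and $t$.

(2). Substitute
\begin{equation}\label{eq-sub}
w=\frac{1+k^2\sin^2\phi}{1-k^2\sin^2\phi}\ \text{ in }\cI,\qquad w=\frac{1+\sin^2\phi}{1-\sin^2\phi}\ \text{ in }\cJ .
\end{equation}
Both integrals become $\sqrt{2(1-k^2)}\int_0^{\pi/2}(w^2+t^2)^{-1/2}\dd\nu_k$, where $\dd\nu_k=(1-k^2\sin^2\phi)^{-1/2}\dd\phi$. Hence $0<\cJ<\cI$, and $\cJ/\cI\to1$ by dominated convergence.

Regard $\Theta$ as a function of $g=t^2\in(-1,\infty)$. For $\vartheta>0$,
\[\cJ-\vartheta\cI=\int_1^\infty\frac{f_\vartheta(w)\,\dd w}{\sqrt{w^2+g}}=\int_0^\infty\frac{e^{-gs}}{\sqrt{\pi s}}\int_1^\infty e^{-sw^2}f_\vartheta(w)\,\dd w\,\dd s,\]
where
\[f_\vartheta(w)=\frac1{\sqrt{w^2-1}}\Big(\frac1{\sqrt{\sigma+w}}-\frac{\vartheta\,\mathbf 1_{w<\sigma}}{\sqrt{\sigma-w}}\Big).\]
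The signs of $f_\vartheta$ are $+,-,+$ or $-,+$, with the last change at $\sigma$. By Laguerre's rule of signs \cite[Part V, Chapter 1]{PS}, a Laplace transform has at most as many real zeros, counted with multiplicity, as its density has sign changes. Applying this twice, we see that $\Theta$ takes each value at most twice, counted with multiplicity.

A critical value is therefore taken nowhere else and is a strict global extremum. It is a minimum, since $\Theta<1=\Theta(\infty)$. So $\Theta$ is strictly increasing for $g\ge0$ if $\dd\Theta/\dd g\ge0$ at $g=0$. Otherwise it first decreases and then increases.

It remains to find this sign. Put $\Phi=(\sigma-w)(w^2-1)$ and $\cI_j=\int_1^\sigma w^{-j}\Phi^{-1/2}\dd w$. By \eqref{eq-sum} and the Taylor expansion of $h$,
\[2\frac{\dd\log\Theta}{\dd g}(0)=\frac{\cI_3}{\cI_1}-\frac12-\frac3{8\sigma^2}.\]
Integrating $\dd(w^{-j}\sqrt\Phi)$ for $j=1,2$ gives $2\sigma\cI_2=\cI_{-1}+\cI_1$ and $4\sigma\cI_3=3\cI_2+2\sigma\cI_1-\cI_0$. So the right side equals $(3\cI_{-1}-2\sigma\cI_0)/(8\sigma^2\cI_1)$. By \eqref{eq-sub}, $\cI_{-1}/\cI_0=2E/((1-k^2)K)-1$. Hence the derivative has the sign of
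\[6E-(5-k^2)K=K\big(1-k^2(6a(k)-1)\big),\qquad a(k)=\frac1K\int_0^{\pi/2}\sin^2\phi\,\dd\nu_k .\]
The mean $a(k)$ increases from $\frac12$ to $1$, because $\dd\nu_{\tilde k}/\dd\nu_k$ increases with $\phi$ when $\tilde k>k$. So the sign changes exactly once, from $+$ to $-$. Since $a(k)\le1/(2\sqrt{1-k^2})$, we have $k^2(6a-1)\le\frac{99}{100}$ at $k=\frac35$. Thus $k_*>\frac35$.

(3). Let $\Theta(t)=p/q$ in lowest terms. The least period is $2iT$, where $v=T$ corresponds to $\tau=qT_1=pT_2$. We have $W=2\pi\int_0^T\rho\,\dd v$ and $\rho\,\dd v=(Q(\xi_1)-Q(\xi_2))\dd\tau$. Hence $W=2\pi(pI_2-qI_1)$, where $I_j=\int_{S_j}\sqrt{Q/P}\,\dd\xi$. Now $\dd I_j/\dd t=m^2l^2t\,T_j$ and $I_1(0)=0$, while
\[2\pi I_2(0)=4\pi\int_0^{\pi/2}\sqrt{m^2\cos^2\phi+l^2\sin^2\phi}\,\dd\phi=W(\tau_{m,l}).\]
Therefore
\[W=p\,W(\tau_{m,l})+2\pi q\,m^2l^2\int_0^t\big(\Theta(t)-\Theta(t')\big)T_2(t')\,t'\,\dd t' .\]
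This proves the inequality for $k\le k_*$.

Let $k>k_*$, so that $k>\frac35$. We first show that $p\ge3$. By \eqref{eq-sub}, $\int_1^\sigma f_{1/3}\,\dd w$ is a positive multiple of
\[2\int_0^{\arcsin k}\dd\nu_k-\int_{\arcsin k}^{\pi/2}\dd\nu_k>2k-\frac{\arccos k}{\sqrt{1-k^2}}>\frac65-\frac54\arccos\frac35>0 .\]
In view of the signs of $f_{1/3}$, the primitive $\int_1^wf_{1/3}$ is then positive for all $w>1$. Integration by parts gives $\cJ>\cI/3$. So $\frac23<\frac pq<1$, and $p\ge3$.

Let $M=\max(m,l)$, and let $x_j$ be the component with $c_j=M^2$. It has $p$ zeros in each period $T$ of $\rho$. On an interval between consecutive zeros, the Dirichlet Green's function of $M^2-\partial_v^2$ is less than $1/(2M)$. Evaluating at a maximum of $|x_j|$ shows that $\int\rho\,\dd v>M$ over this interval. Hence $W>2\pi pM\ge6\pi M$. On the other hand $k>\frac35$ gives $W(\tau_{m,l})<4\pi(m+l)<5\pi M$.

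Finally, $W(\tau_{m,l})$ increases strictly with $m$ and with $l$. So the least energy is attained only by $\tau_{2,1}$. \qed

\end{document}
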